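\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{remark}[fact]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\T}{\mathbf T}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathrm{GL}}
\DeclareMathOperator{\sing}{Sing}

\title{The incidence class and the counting of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L. M. Feh\'er and Zs. Patakfalvi proved that if the weights of a representation lie in an open half-space, then no non-empty invariant subvariety has vanishing equivariant Poincar\'e dual. They deduced that incidence classes detect the hierarchy of orbits whose normal weights have this property. We prove both results from the topological definition of the class, using only Sard's theorem and the implicit function theorem. A suitable evaluation of the class counts the lines that a general homogeneous map sends into the subvariety, and one transversal plane shows that such a line exists.
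\end{abstract}

\maketitle

\section{Introduction}

Let $\rho:G\to\gl(V)$ be an algebraic representation of a complex linear algebraic group. An invariant subvariety $Y\subset V$ of codimension $d$ has an equivariant Poincar\'e dual $[Y]\in H^{2d}_G(V)$, and we would like to read off from this class which orbits lie in $Y$. If an orbit $\xi$ is outside $Y$, then the \emph{incidence class} $[Y]|_\xi$ vanishes. For the converse one needs a reason for a class to be non-zero. Motivated by a conjecture of Rim\'anyi \cite{rimanyi}, Feh\'er and Patakfalvi \cite{fp} found such a reason in the weights of $\rho$.

In this note
\begin{itemize}
\item we interpret an evaluation of $[Y]$ as a number of lines,
\item we use this to give an elementary proof of the main theorem of \cite{fp},
\item we obtain its consequence for incidence classes from the same count.
\end{itemize}

Following \cite{fp}, we call $\rho$ \emph{positive} if $0$ lies outside the convex hull of the weights of a maximal torus of $G$ on $V$. The two results are the following.

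\medskip
{\bf Theorem \ref{main}.} {\it If $\rho$ is positive, then $[Y]\neq0$ for every non-empty $G$-invariant subvariety $Y\subset V$.}

\medskip
{\bf Theorem \ref{incidence}.} {\it Let $\xi$ be the orbit of $x\in V$. If the stabilizer of $x$ acts positively on $V/T_x\xi$, then for every $G$-invariant subvariety $Y$ we have $[Y]|_\xi\neq0\iff\xi\subset Y$.}
\medskip

Here is the idea. Positivity provides a one-parameter subgroup with weights $a_1,\dots,a_n\geq1$. Consider the polynomial maps $\C^d\to V$ whose $i$th coordinate has degree at most $a_i$. The class $[Y]$ determines how many times a general such map meets $Y$. Affine maps belong to the family, some affine map crosses $Y$ transversally at a point, and this crossing survives perturbation. So the number is not zero.

The earlier proofs known to us work with an algebraic or analytic model of $[Y]$. In \cite{fp} the class is identified, through equivariant Chow groups, with the multidegree, and this is written as a positive sum of multidegrees of linear subspaces. The shortest earlier route we know is an induction with the hyperplane rules for multidegrees listed in \cite[\S1.3]{kzj}. It cuts $Y$ by invariant hyperplanes and counts the components of the resulting schemes with multiplicities, and it needs the theorem that $[Y]$ obeys these rules. One can also use equivariant multiplicities, which Rossmann \cite{rossmann} expresses by an integral formula of Lelong type and Brion \cite[\S4]{brion} relates to multiplicities of graded rings.

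The proof below needs no second model of $[Y]$, and it has no schemes, multiplicities, degeneration or induction. It does not even assume that a projective variety has positive degree, which is the case $a_1=\dots=a_n=1$.

Its ingredients are borrowed. Pragacz and Weber \cite{pw} proved that Thom polynomials are non-zero by evaluating them on ample bundles, using the theorem of Fulton and Lazarsfeld on cone classes \cite{fl}. We also evaluate on an ample bundle, but our subvariety need not be a cone and we do not use that theorem. General position is a standard source of non-negativity in equivariant cohomology, see \cite[\S3.6]{anderson}. Proving that an intersection number is positive by exhibiting one transversal point is familiar from Schubert calculus, see \cite{belkale}. What we add is the remark that on a sum of positive line bundles over $\PP^d$ an affine plane supplies this point.

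In Section \ref{sec:def} we recall the definitions. The proof of Theorem \ref{main} consists of Proposition \ref{count} and two short steps in Section \ref{sec:pos}. Section \ref{sec:ex} illustrates these steps.

\section{The equivariant Poincar\'e dual and transversality}\label{sec:def}

Cohomology has rational coefficients. As in \cite{fp}, a subvariety $Y$ is closed and all its components have the same codimension $d$. We write $Y^o=Y\setminus\sing Y$. Repeatedly removing the singular locus divides $Y$ into finitely many complex submanifolds, the \emph{strata}. One of them is $Y^o$ and the others have codimension greater than $d$. If $Y$ is $G$-invariant, then so are the strata.

We use the same definition of the class as \cite[\S2]{fp}. A subvariety $Z$ of codimension $d$ in a smooth variety $X$ has a class $[Z]\in H^{2d}(X)$, see \cite[Appendix B]{fulton}. It vanishes on $X\setminus Z$, and on $X\setminus\sing Z$ it is given by the Thom class of the complex normal bundle of $Z^o$.

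\begin{definition}\label{def:epd}
Let $Y\subset V$ be a $G$-invariant subvariety of codimension $d$. Its \emph{equivariant Poincar\'e dual} is the class $[Y]\in H^{2d}_G(V)\cong H^{2d}(BG)$ such that
\[ [Y(E)]=\pi^*k^*[Y] \]
for every algebraic principal $G$-bundle $P$ over a smooth variety $M$. Here $k:M\to BG$ classifies $P$, the associated vector bundle is $\pi:E=P\times_GV\to M$, and $Y(E)=P\times_GY$.
\end{definition}

The class $[Y]$ restricts to zero on $V\setminus Y$. If $\xi$ is the orbit of $x$ and $G_x$ is the stabilizer of $x$, then $H^*_G(\xi)\cong H^*(BG_x)$, and $[Y]|_\xi$ is the pull-back of $[Y]$ along $BG_x\to BG$. (In \cite{fp} the stabilizer is replaced by a maximal compact subgroup. This changes neither the cohomology nor the weights.)

We need Sard's theorem in its usual parametric form \cite[Ch.~2, \S3]{gp}.

\begin{fact}\label{sard}
Let $\Gamma$ and $U$ be manifolds. If a smooth map $F:\Gamma\times U\to V$ is transversal to a submanifold $S\subset V$, then $F(\gamma,\cdot):U\to V$ is transversal to $S$ for almost all $\gamma\in\Gamma$.
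\end{fact}

\section{The equivariant Poincar\'e dual as a number of lines}\label{sec:lines}

Fix a $G$-invariant subvariety $Y\subset V$ of codimension $d$ and a one-parameter subgroup $\lambda:\C^*\to G$. The quotient of $(\C^{d+1}\setminus0)\times G$ by the action $t(z,g)=(tz,\lambda(t)g)$ of $\C^*$ is a principal $G$-bundle over $\PP^d$. Let $k_\lambda:\PP^d\to BG$ be its classifying map, and put
\[ [Y](\lambda):=\int_{\PP^d}k_\lambda^*[Y]. \]
To prove that $[Y]\neq0$, it suffices to make this number non-zero.

Let $U_j=\{z\in\C^{d+1}:z_j=1\}$, $0\leq j\leq d$, be the standard charts of $\PP^d$. We say that a map $f:\C^{d+1}\to V$ is \emph{transversal to $Y$} if each $f|_{U_j}$ is transversal to each stratum of $Y$.

\begin{proposition}\label{count}
Let $f:\C^{d+1}\to V$ be a polynomial map which is transversal to $Y$ and satisfies $f(tz)=\lambda(t)f(z)$. Then $[Y](\lambda)$ is the number of lines $[z]\in\PP^d$ with $f(z)\in Y$.
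\end{proposition}

\begin{proof}
The associated bundle is $E=\bigl((\C^{d+1}\setminus0)\times V\bigr)/\C^*$, and $s([z])=[z,f(z)]$ is a holomorphic section of it. By Definition \ref{def:epd}, $k_\lambda^*[Y]=s^*[Y(E)]$.

Over $U_j$ the pair $(E,Y(E))$ is $U_j\times(V,Y)$ and $s$ is the graph of $f|_{U_j}$. Since $\dim U_j=d$, the section misses $\sing Y(E)$ and meets the smooth part transversally. The intersection points form a closed discrete subset of $\PP^d$, so they are finite in number. Thus $s^*[Y(E)]$ is the pull-back of a Thom class under a transversal map, and its integral counts these points with signs. Every sign is $+1$, because complex linear isomorphisms preserve orientation.
\end{proof}

\section{Positivity and non-vanishing}\label{sec:pos}

If $\rho$ is positive, then some linear functional is positive on all its weights. This is an open condition, so the functional can be chosen rational, and then integral. It defines a one-parameter subgroup $\lambda$ of the maximal torus such that, in suitable coordinates on $V$,
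\begin{equation}\label{weights}
\lambda(t)(v_1,\dots,v_n)=(t^{a_1}v_1,\dots,t^{a_n}v_n),\qquad a_1,\dots,a_n\geq1.
\end{equation}

\begin{theorem}[{\cite[Thm.~4.3]{fp}}]\label{main}
If $\rho$ is positive, then $[Y]\neq0$ for every non-empty $G$-invariant subvariety $Y\subset V$.
\end{theorem}

According to \cite[\S4]{fp}, the statement for tori is originally due to Patakfalvi, and Knutson and Shimozono noticed independently that it follows from \cite[Thm.~D]{km}.

\begin{proof}
Choose $\lambda$ as in \eqref{weights}. Let $\Gamma$ be the vector space of maps $f=(f_1,\dots,f_n):\C^{d+1}\to V$ in which $f_i$ is a form of degree $a_i$. They all satisfy $f(tz)=\lambda(t)f(z)$.

{\bf Step 1:} \emph{Almost every $f\in\Gamma$ is transversal to $Y$.} For $z\neq0$ the linear map $f\mapsto f(z)$ is onto $V$. So the evaluation maps $\Gamma\times U_j\to V$ are submersions, and Fact \ref{sard} applies to each chart and each stratum.

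{\bf Step 2:} \emph{For all $f$ in a non-empty open subset of $\Gamma$, $f(U_0)$ meets $Y$.} Take $y\in Y^o$ and vectors $b_1,\dots,b_d$ spanning a complement of $T_yY$. Put $\ell(z)=z_0y+z_1b_1+\dots+z_db_d$. Since $a_i\geq1$, the map
\[ f^*=\bigl(z_0^{a_1-1}\ell_1,\dots,z_0^{a_n-1}\ell_n\bigr) \]
belongs to $\Gamma$. On $U_0$ it equals $\ell$, so it crosses $Y^o$ transversally at $y$. By the implicit function theorem $f(U_0)$ meets $Y^o$ for every $f$ near $f^*$.

Some $f$ therefore has both properties, and Proposition \ref{count} gives $[Y](\lambda)\geq1$.
\end{proof}

\begin{remark}
In Step 2 we may choose a plane that crosses $Y^o$ transversally in $\deg Y$ points, where $\deg Y$ is the degree of the projective closure of $Y$. All these points persist, so $[Y](\lambda)\geq\deg Y$. The auxiliary result \cite[Thm.~4.2]{fp}, that the class of a torus-invariant subvariety is a polynomial in the weights with non-negative coefficients, is neither used nor reproved here.
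\end{remark}

For tori the condition is also necessary. We repeat the argument of \cite{fp} for completeness.

\begin{theorem}[{\cite[Thm.~4.1]{fp}}]\label{torus}
A representation of a complex torus $\T$ is positive if and only if $[Y]\neq0$ for every non-empty $\T$-invariant subvariety $Y$.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{main}. If the representation is not positive, then its weights satisfy a relation $\sum m_iw_i=0$ with integers $m_i\geq0$, not all zero. In the corresponding coordinates $Y=\{\prod v_i^{m_i}=1\}$ is a non-empty invariant hypersurface avoiding $0$. The isomorphism $H^*_{\T}(V)\to H^*_{\T}(\{0\})$ factors through $H^*_{\T}(V\setminus Y)$, so $[Y]=0$.
\end{proof}

We turn to incidence classes. An orbit $\xi$ has the \emph{Incidence Property} if $[Y]|_\xi\neq0\iff\xi\subset Y$ for every $G$-invariant subvariety $Y$. Applied to all orbits, the next theorem is \cite[Thm.~4.5]{fp}.

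\begin{theorem}\label{incidence}
Let $\xi$ be the orbit of $x\in V$. If the representation of $G_x$ on $V/T_x\xi$ is positive, then $\xi$ has the Incidence Property.
\end{theorem}

\begin{proof}
If $\xi\not\subset Y$, then $\xi\subset V\setminus Y$ and $[Y]|_\xi=0$. Suppose that $x\in Y$. Choose $\lambda:\C^*\to G_x$ with positive weights on $V/T_x\xi$, and a $\lambda$-invariant complement $N$ of $T_x\xi$ in $V$. The map $k_\lambda$ factors through $BG_x$, so it suffices to show that $[Y](\lambda)\neq0$.

The slice $x+N$ is transversal to every orbit; near $x$ this is the observation behind \cite[Prop.~3.1]{fp}. Indeed, let $\g$ be the Lie algebra of $G$. The set of $y\in x+N$ with $\g y+N=V$ is open, is $\lambda$-invariant and contains $x$. Since $\lambda(t)y\to x$ as $t\to0$ for all $y\in x+N$, this set is the whole slice. Hence the slice is transversal to the strata of $Y$.

The slice also meets $Y^o$. The map $(g,v)\mapsto g(x+v)$ from $G\times N$ to $V$ is a submersion at $(1,0)$, so its image contains a neighbourhood of $x$. As $Y^o$ is dense in $Y$ and $G$-invariant, there is a point $y\in Y^o\cap(x+N)$.

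Now define $\Gamma$ as in the proof of Theorem \ref{main}, with $N$ in place of $V$, and consider the maps $x+f$ for $f\in\Gamma$. They are equivariant because $\lambda$ fixes $x$. Step 1 holds for them, since evaluation is a submersion onto $x+N$ and is therefore transversal to the strata of $Y$. In Step 2 we can choose $b_1,\dots,b_d$ in $N$, since $T_yY+N=V$, and we take $\ell(z)=z_0(y-x)+z_1b_1+\dots+z_db_d$. Then $x+f^*$ crosses $Y^o$ transversally at $y$. As before, Proposition \ref{count} gives $[Y](\lambda)\geq1$.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $G=\C^*$, $\lambda$ is the identity, $V=\C^2$ and $d=1$. The first shows why $f^*$ has to be perturbed.

\begin{example}
Take the weights $(2,3)$ and the cusp $Y=\{v_2^2=v_1^3\}$. The lines of Proposition \ref{count} are the roots of the binary sextic $f_2^2-f_1^3$, so $[Y](\lambda)=6$. For $f^*=(z_0\ell_1,z_0^2\ell_2)$ with $\ell$ general, the sextic is $z_0^3(z_0\ell_2^2-\ell_1^3)$. Its three simple roots are the intersections of $Y$ with an affine line, and Step 2 needs only one of them. At the triple root $z_0=0$ the map $f^*$ hits the singular point of $Y$. A general perturbation splits this root into three more lines.
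\end{example}

The second shows where strict positivity enters.

\begin{example}
Take the weights $(0,1)$ and $Y=\{v_1=0\}$. Step 1 still works. However, $f_1$ is now a constant, so no line transversal to $Y$ is parametrized by a member of $\Gamma$, and Step 2 fails. A general $f$ misses $Y$, and $[Y](\lambda)=0$.
\end{example}

\end{document}
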